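# The Solution of an Energy Maximization Problem in the Slit Half-Plane

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

Kamvissis and Rakhmanov studied a max-min problem for a weighted Green's energy which arises from the semiclassical focusing nonlinear Schrödinger equation. Assuming that the maximizing continuum avoids the segment of eigenvalues, they concluded that it is an S-curve whose equilibrium measure lives on finitely many analytic arcs. We solve the problem for all $x$ and all $t>0$ without that assumption. There is always a maximizing S-curve which avoids the segment. All maximizers have the same equilibrium measure, and its support is a single analytic arc. As in the original problem, contours may pass through infinity. We prove that this is necessary: for large $t$ no bounded S-curve exists.

## 1. INTRODUCTION

We write $z=u+iv$ and denote complex conjugation by a star. Let $\mathbb H$ be the upper half-plane and $\bar{\mathbb H}$ its closure in the sphere. Fix $A>0$, call $\Sigma=(0,iA]$ the spike, and put $\mathbb K=\mathbb H\setminus\Sigma$. Adding to $\mathbb K$ the real line, the point $\infty$ and the two banks of the spike gives a closed topological disc $\bar{\mathbb K}$. In it the origin splits into a right copy $0_+$ and a left copy $0_-$. Let $\mathbb F$ be the class of continua in $\bar{\mathbb K}$ containing both $0_+$ and $0_-$.

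The datum of the problem is a function $\rho^0$ such that

$$
\begin{gathered}
\rho^0\text{ is holomorphic in }\mathbb H\text{ and continuous in }\bar{\mathbb H},\\
\operatorname{Re}\rho^0=0\text{ on }[0,iA],\qquad \operatorname{Im}\rho^0>0\text{ on }\Sigma\cup\mathbb R .
\end{gathered}\tag{1}
$$

Let $G(z,\eta)=\log(|z-\eta^*|/|z-\eta|)$ and $V^\mu(z)=\int G(z,\eta)\,d\mu(\eta)$. Let $d\mu^0=-\rho^0d\eta$ on $\Sigma$, oriented upwards. For $x\ge0$ and $t>0$ the external field is

$$
\phi(z)=-V^{\mu^0}(z)-\operatorname{Re}\Big[i\pi\int_z^{iA}\rho^0\,d\eta+2i(zx+z^2t)\Big].\tag{2}
$$

Put

$$
E(\mu)=\int V^\mu d\mu,\qquad E_\phi(\mu)=E(\mu)+2\int\phi\,d\mu,\qquad E_\phi[F]=\inf_{\mu\in M(F)}E_\phi(\mu).\tag{3}
$$

Here $M(F)$ consists of the positive measures on $F$ for which both terms of $E_\phi$ are finite. A measure attaining the infimum is the equilibrium measure $\lambda^F$. The problem is to maximize $E_\phi[F]$ over $\mathbb F$.

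A contour $C\in\mathbb F$ is an S-curve if $\lambda^C$ exists, its support is a finite union of analytic arcs, and at interior points of these arcs

$$
\frac{\partial}{\partial n_+}(\phi+V^{\lambda^C})=\frac{\partial}{\partial n_-}(\phi+V^{\lambda^C}),\tag{4}
$$

where $n_\pm$ are the two opposite normals.

The main theorem of Kamvissis and Rakhmanov ([1], Theorem 8) states that the maximum is attained on an S-curve, provided that the maximizing continuum does not touch the spike. This proviso is their Assumption (A). They note that it holds for small positive times, and they leave open whether the support of the extremal measure is unique.

Our aim is to settle both points. We prove the following.

(a) For every $\rho^0$ satisfying (1), every $x\geq 0$ and every $t>0$, the maximum is attained on an S-curve which does not touch the spike. All maximizers have the same equilibrium measure. It is given by an explicit formula, and its support is one analytic arc (Theorem 3).

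(b) The contour in (a) may pass through $\infty$, as allowed in section 5 of [1], and this cannot be avoided. For $x>0$ there is a finite critical time, before which a bounded maximizer exists and after which every maximizer contains $\infty$ (Theorem 5). For every $x\ge0$ and all large $t$ there is no bounded S-curve in $\mathbb K$, maximizing or not (Theorem 4).

S-curves in an external field go back to Gonchar and Rakhmanov [2]. The present problem was posed by Kamvissis, McLaughlin and Miller ([3], Chapter 8) in their study of

$$
i\hbar\psi_t+\tfrac{\hbar^2}{2}\psi_{xx}+|\psi|^2\psi=0,\qquad\hbar\to0 .
$$

There $\rho^0$ is the limiting density of eigenvalues, and an S-curve supplies the $g$-function of the steepest descent method. To deal with possible contact with the spike, Kamvissis [4] (see also Appendix A3 of [1]) moves the problem to an infinitely sheeted Riemann surface. This changes the class of competitors and does not decide Assumption (A). Lyng and Miller [5] observed numerically, for $\rho^0=i$, that the bounded contour of [3] does run into the spike. Theorem 4 is a rigorous counterpart of their observation.

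General max-min theory for logarithmic energy is developed in [6]. For polynomial fields, existence and uniqueness were proved by Kuijlaars and Silva [7]. Bertola and Tovbis [8] treat Green's energy in a linear field with finitely many anchor points. The fields in [7] and [8] have no barrier like the spike.

We construct the maximizer and then compare it with an arbitrary continuum. The main points are:

(i) A positivity property of the one-arc ansatz, which excludes extra critical points from the first quadrant (Lemma 2).

(ii) Global solvability of the equations for the endpoint of the arc (Theorem 1).

(iii) Proof that the arc exists and that every orthogonal trajectory through it joins the spike to the positive axis (Theorem 2 and Lemma 7).

(iv) Transport of the measure along these trajectories onto any competitor, with a decrease of energy (Theorem 3).

The ansatz, its moment equations and the variation formula of Lemma 4 belong to the standard $g$-function formalism of [3]. We derive them in the form we need. The idea that a competitor must intercept the orthogonal trajectories is due to Jenkins, and was used for Green's energy in [8]. We combine it with Thomson's principle, which bounds the energy of a charge by that of a flow.

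Sections 2 and 3 contain steps (i) and (ii). Sections 4 and 5 contain step (iii), and section 6 contains step (iv). Section 7 treats bounded contours. Some elementary limits are left to the appendix.

REMARKS.

1. As in [1], $G=0$ when one of its arguments is real. Measures give no mass to $0_\pm$ or $\infty$.

2. The field of [1] for $x<0$ becomes (2), with $|x|$ in place of $x$, under $z\mapsto-z^*$. So all real $x$ are covered. At $t=0$ the measure lies on the spike; for that case see [3], Chapter 6.

## 2. THE ONE-ARC ANSATZ

Let $Q$ and $Q'$ be the open first and second quadrants, and put $m=-i\rho^0$. By (1), $m$ is bounded, holomorphic, and real on the imaginary axis. The function $k=\operatorname{Re}m|_{\mathbb R}$ is even and positive, so $\operatorname{Re}m>0$ in $\mathbb H$. In integrals over $s$ we write $m$ for $m(is)$. Then $d\mu^0=m\,ds$ and

$$
-\phi=V^{\mu^0}+\pi\operatorname{Re}\int_0^zm\,d\eta-2xv-4tuv.\tag{5}
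$$

In particular $-\phi(y)$ has the sign of $y$ for real $y$.

For a real function $w$ put $Dw=w_v+iw_u$, so that $D\operatorname{Im}H=H'$ for holomorphic $H$. By the Schwarz formula for $m$,

$$
f:=-D\phi=-2x-4tz+i\pi m(z)+\int_0^A\frac{2sm\,ds}{z^2+s^2}=-2x-4tz+\int\frac{d\nu(\eta)}{\eta-z}.\tag{6}
$$

Here $d\nu=k(y)dy$ on $\mathbb R$, and $d\nu=\pm im\,ds$ at $\eta=\pm is$ for $0<s<A$. In integrals with respect to $\nu$ the points $y$ and $-y$ are always taken together. On the spike, the left value of $f$ minus the right value is $2\pi im$.

Let $\alpha=a+ib\in Q\cup(iA,i\infty)$. Let $\Gamma$ be a simple arc from $0$ to $\alpha$ with interior in $Q$. Let $R(z)\sim z$ be the branch of $\sqrt{(z-a)^2+b^2}$ cut along $\Gamma\cup\Gamma^*$, and let $r(z)$ be the principal value of the same root. Thus $R=r$ on the positive axis and $R=-r$ in the left half-plane. On the imaginary axis $r$ denotes the limit from the left. For $y,s>0$ write

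$$
r_\pm=r(\pm y)=|y\mp\alpha|,\qquad\gamma_\pm=\frac{y\mp a}{r_\pm},\qquad r(is)=P-iS,\qquad\frac1{r(is)}=p+iq .
$$

Suppose $a>0$. Then $r_+<r_-$, $\gamma_+<\gamma_-$, and $P,S,p,q>0$. From $PS=as$ and $P^2-S^2=|\alpha|^2-s^2$ we get

$$
\frac{a^2}{P^2}+\frac{b^2}{P^2+s^2}=1,\qquad ps-aq=\frac{s(P^2-a^2)}{P|r(is)|^2}>0.\tag{7}
$$

So $P$ decreases strictly in $s$ from $|\alpha|$ to $a$, while $P^2+s^2$ increases strictly.

We attach to $\alpha$ the numbers $x=x(\alpha)$ and $t=t(\alpha)$ given by the moment equations

$$
2x+4at=\int\frac{d\nu}R=\int_0^\infty k\Big(\frac1{r_+}-\frac1{r_-}\Big)dy+2\int_0^Amq\,ds,\tag{8}
$$

$$
2tb^2=\int\Big(1-\frac{\eta-a}{R}\Big)d\nu=\int_0^\infty k(2-\gamma_+-\gamma_-)\,dy-2\int_0^Am(ps-aq)\,ds.\tag{9}
$$

We also define

$$
\begin{aligned}
Y(z)&=-4t+\int\frac{d\nu(\eta)}{R(\eta)(\eta-z)}\\
&=-4t+\int_0^\infty k\Big(\frac1{r_+(y-z)}+\frac1{r_-(y+z)}\Big)dy-2\int_0^Am\,\frac{ps+qz}{z^2+s^2}\,ds,
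\end{aligned}\tag{10}
$$

$$
H(z)=\int_\alpha^zRY\,d\eta,\qquad U=\operatorname{Im}H,\qquad z\in\mathbb K\setminus\Gamma.\tag{11}
$$

The function $H$ changes sign across $\Gamma$. So $H^2$ and $|U|$ are single-valued in $Q$ and independent of $\Gamma$. On the spike, $H$ denotes the value on the right bank.

**LEMMA 1.** For $z\in Q$,

$$
Y(z)=-4t+\int_{\mathbb R}\frac{k(y)\,dy}{r(y)(y-z)}+2\int_A^\infty m\,\frac{ps+qz}{z^2+s^2}\,ds.\tag{12}
$$

Moreover

$$
2tb^2=\int_0^\infty k(\gamma_--\gamma_+)\,dy+2\int_A^\infty m(ps-aq)\,ds>0.\tag{13}
$$

PROOF: Let $z>0$. The functions $m(\eta)/(r(\eta)(z-\eta))$ and $m(\eta)(1+(\eta-a)/r(\eta))$ are holomorphic in $Q'$ and are $O(|\eta|^{-2})$ at infinity. Integrating over $\partial Q'$ and taking real parts gives

$$
\int_0^\infty m\,\frac{ps+qz}{z^2+s^2}\,ds=\int_0^\infty\frac{k\,dy}{r_-(y+z)},\qquad\int_0^\infty m(ps-aq)\,ds=\int_0^\infty k(1-\gamma_-)\,dy .
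$$

The first identity continues analytically to $\operatorname{Re}z>0$. Now substitute in (10) and (9). ∎

**LEMMA 2.** $\operatorname{Im}Y>0$ in $Q$, on the positive axis, and on the right bank of $(0,iA)$.

PROOF: By (12), $\operatorname{Im}Y=\pi k/r>0$ on the positive axis. On $(0,iA)$ the first integral in (12) has positive imaginary part, and the second has nonnegative imaginary part.

In (10), the integral containing $k$ has nonnegative imaginary part whenever $u\ge0$ and $v>0$, because $r_+\le r_-$ and $|y-z|\le|y+z|$. At $z=i\sigma$ with $\sigma>A$, the last term of (10) has imaginary part

$$
2\int_0^A\frac{mq\sigma}{\sigma^2-s^2}\,ds\ge0 .
$$

So $\operatorname{Im}Y\ge0$ on $\partial Q\setminus\{0,iA,\infty\}$.

The function $\operatorname{Im}Y$ is bounded below near $0$ by (12), and near $\infty$ by (10). Its singularity at $iA$ is at most logarithmic. The Phragmén–Lindelöf principle completes the proof. ∎

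**LEMMA 3.** There is a function $g$, holomorphic off $\Gamma\cup\Gamma^*$, real on the real axis and vanishing at $\infty$, such that

$$
U=-\phi-\operatorname{Im}g.\tag{14}
$$

Moreover $U(z)\to0$ as $z\to0$.

PROOF: By (6) and (10),

$$
f-RY=-2x-4t(z-R(z))+\int\frac{R(\eta)-R(z)}{R(\eta)(\eta-z)}\,d\nu(\eta).
$$

The integrand is holomorphic in $z$ off $\Gamma\cup\Gamma^*$, including $z=\infty$. The sum of its values at $\eta=\pm y$ is $O(y^{-2})$, locally uniformly in $z$, and also near $z=\infty$ by the maximum principle. At $z=\infty$ the integrand equals

$$
\frac1{R(\eta)}-\frac1z\Big(1-\frac{\eta-a}{R(\eta)}\Big)+O(z^{-2}),
$$

and $z-R=a-b^2/(2z)+O(z^{-2})$. Hence (8) and (9) say exactly that $f-RY=O(z^{-2})$. Let $g$ be the primitive of $f-RY$ vanishing at $\infty$. It is single-valued, and real on the real axis by symmetry. Then $U+\phi+\operatorname{Im}g$ is a constant $c$.

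By (12), the imaginary part of $Y-i\pi m/r$, continued from $Q$, vanishes on a real interval around $0$. By reflection there is a function $\kappa$, holomorphic at $0$ and real on the real axis, such that near $0$

$$
rY=i\pi m+\kappa\ \text{ in }Q,\qquad RY=i\pi m-\kappa\ \text{ in }Q'.\tag{15}
$$

The second formula follows from the first and the jump of $f$.

Take first an arc $\Gamma$ which is straight near $0$. By (15), $\phi+\operatorname{Im}g$ has bounded gradient near $0$. It is continuous across the spike and equals $\phi$ on the real axis. So it tends to $0$ at the origin from both sides of $\Gamma$, and $U\to c$ from both sides. Since $U$ changes sign across $\Gamma$, we get $c=0$.

A change of $\Gamma$ affects neither $|U|$ nor the functions near $\infty$. The general case follows by analytic continuation. ∎

In particular, at infinity,

$$
H'=-4tz+O(1),\qquad H=-2tz^2+O(|z|),\qquad U(is)/s\to-2x.\tag{16}
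$$

## 3. SOLVING THE MOMENT EQUATIONS

**LEMMA 4.** Let $\alpha\in Q$ depend smoothly on a real parameter, and let a dot denote the derivative at fixed $z$. Then

$$
\dot H=-2\big(\dot x+(z+a)\dot t\big)R,\qquad Y(\alpha)\dot\alpha=2\big(\dot x+(\alpha+a)\dot t\big).\tag{17}
$$

PROOF: Differentiating $R(z)$ and $R(z)/R(\eta)$ in the product $RY$ gives

$$
\dot H'=-4\dot tR-\frac R2\Big(\frac{\dot\alpha Y(\alpha)}{z-\alpha}+\frac{\dot\alpha^*Y(\alpha^*)}{z-\alpha^*}\Big).
$$

This is a polynomial of degree at most two, divided by $R$. It also equals $\dot f-\dot g'=-4\dot tz-2\dot x+O(z^{-2})$. These two properties determine it, and both are shared by $-2\frac{d}{dz}[(\dot x+(z+a)\dot t)R]$.

Since $H$ vanishes to order $3/2$ at $\alpha$, the function $\dot H$ vanishes there. Integration from $\alpha$ gives the first formula. For the second, multiply the two expressions for $\dot H'$ by $R$ and set $z=\alpha$. ∎

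The next lemma is proved in the appendix.

**LEMMA 5.** (a) The set $\{\alpha\in Q:x(\alpha)\ge0\}$ is bounded. On it, $x+t\to\infty$ as $b\to0$.

(b) Let $\alpha\in Q$ tend to a point $ib$ with $b>0$. Then

$$
(x,t)\to\Big(\int_b^A\frac{m\,ds}{\sqrt{s^2-b^2}},\,0\Big)\ \text{ if }b\le A,\qquad(x,t)\to\Big(0,\,\frac1{b^2}\int_A^b\frac{sm\,ds}{\sqrt{b^2-s^2}}\Big)\ \text{ if }b\ge A .
$$

(c) If $b>A$ in (b), then $x$, $t$ and each $H(is)$, $s>0$, tend to their values for $\alpha=ib$. For that $\alpha$, $H(is)$ is imaginary when $A<s\le b$ and real when $s\ge b$. If $b=A$, then $U(is)\to0$ for each $s>0$, and $H(iA)\to0$.

**THEOREM 1.** Equations (8) and (9) have a real analytic solution $\alpha(x,t)\in Q$, defined for all $x,t>0$. Every solution in $Q$ with $x>0$ lies on such a branch. On each branch $\alpha(x,t)\to iA$ as $(x,t)\to(0,0)$. For fixed $t>0$ the branch has limit points as $x\downarrow0$, and all of them lie in $Q\cup(iA,i\infty)$.

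PROOF: Let $\mathcal A=\{\alpha\in Q:x(\alpha)>0\}$. This set is nonempty by Lemma 5(b). By (13), the map $\alpha\mapsto(x,t)$ sends $\mathcal A$ into the quadrant $\{x>0,\ t>0\}$. It is a local diffeomorphism by (17), since $Y(\alpha)\ne0$ by Lemma 2. It is proper by Lemma 5(a) and (b). So it is a covering of a simply connected set, and each sheet gives a global inverse. The statements on limits follow from Lemma 5(a), (b) and (13). ∎

We fix one branch, and let $\alpha(0,t)$ be any limit point of $\alpha(x,t)$ as $x\downarrow0$. Theorem 3 will show that no real choice is involved. In sections 4 to 6, $x\ge0$, $t>0$ and $\alpha=\alpha(x,t)$.

## 4. INEQUALITIES ON THE IMAGINARY AXIS

**LEMMA 6.** (a) If $x>0$, then $U(is)/s$ is strictly decreasing on $(0,\infty)$.

(b) If $x=0$, then $U(is)>0$ for all $s>0$ when $\alpha\in Q$, and for $0<s<b$ when $\alpha=ib$.

(c) In all cases $H(is)\notin Q'$ for $s>A$.

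PROOF: On the imaginary axis, (17) reads

$$
\dot H(is)=2\big(\dot x+(a+is)\dot t\big)(P-iS).\tag{18}
$$

Let $x>0$, and integrate along the ray $(\tau x,\tau t)$, $0<\tau\le1$. By Theorem 1 and Lemma 5(c),

$$
\frac{U(is)}s=2\int_0^1\Big(tP-\frac{a(x+at)}P\Big)d\tau,\qquad\operatorname{Re}H(iA)=2\int_0^1\big((x+at)P+tAS\big)\Big|_{s=A}\,d\tau>0.
$$

Here $a,P,S$ belong to $\alpha(\tau x,\tau t)$. Since $P$ is strictly decreasing in $s$, this proves (a).

Letting $x\downarrow0$, we find for $x=0$ that $\operatorname{Re}H(iA)\ge0$ and that $U(is)/s$ is nonincreasing. Its limit at infinity is $0$, by (16). So $U(is)\ge0$, and if $U(is)$ vanishes at one point, it vanishes from there on. A zero in the range stated in (b) would therefore give $U(is)=0$ for all $s>A$, by analyticity. But $U_v=\operatorname{Re}(f-g')\to-\infty$ as $s\downarrow A$, by (6). This proves (b).

We prove (c) first for $x=0$. If $\alpha=ib$, it is contained in Lemma 5(c). Let $\alpha\in Q$. Write (10) and (8) as

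$$
Y=-4t+\int\frac{e_0+e_1z}{\beta-z^2}\,d\varpi,\qquad4at=\int e_1\,d\varpi .
$$

The positive measure $\varpi$ consists of $k\,dy$ on $y>0$ and of $m(i\sigma)d\sigma$ on $0<\sigma<A$. On these two parts, respectively,

$$
(\beta,e_0,e_1)=\Big(y^2,\ \frac y{r_+}+\frac y{r_-},\ \frac1{r_+}-\frac1{r_-}\Big),\qquad(\beta,e_0,e_1)=\big(-\sigma^2,\ 2\sigma p(\sigma),\ 2q(\sigma)\big).
$$

Let $s>A$. Since $H'(is)=-(P-iS)Y$ and $PS=as$,

$$
\frac aS\operatorname{Im}H'(is)=a\operatorname{Re}Y-\frac{P^2}s\operatorname{Im}Y=\int\frac{e_1}{\beta+s^2}\Big(\frac{ae_0}{e_1}-\beta-P(s)^2-s^2\Big)d\varpi .
$$

On the first part, $r_-^2-r_+^2=4ay$ gives

$$
\frac{ae_0}{e_1}-\beta=\frac{(r_++r_-)^2}4-y^2\le\frac{r_+^2+r_-^2}2-y^2=|\alpha|^2 .
$$

On the second part, $ae_0/e_1-\beta=P(\sigma)^2+\sigma^2$. Both are smaller than $P(s)^2+s^2$, by the monotonicity noted after (7). Hence $\frac d{ds}\operatorname{Re}H(is)=-\operatorname{Im}H'(is)>0$. As $\operatorname{Re}H(iA)\ge0$, we get $\operatorname{Re}H(is)>0$ for $s>A$.

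Finally let $x>0$, and suppose $H(is)\in Q'$ for some $s>A$. Decrease $x$ with $t$ fixed. By (18), the real part of $H(is)$ decreases and its imaginary part increases. So the limit at $x=0$ also lies in $Q'$, which we have just excluded. ∎

## 5. CONSTRUCTION OF THE S-CURVE

**THEOREM 2.** The arc $\Gamma$ can be chosen as an analytic arc such that $U=0$ on $\Gamma$ and $U>0$ on both sides of each of its interior points. With this choice the measure

$$
d\lambda=\frac1\pi\,|R(z)Y(z)|\,|dz|\quad\text{on }\Gamma\tag{19}
$$

satisfies $U=-(\phi+V^\lambda)$. The arc $\Gamma$ extends to an S-curve $C\subset\mathbb K\cup\{0_+,0_-,\infty\}$ with $\lambda^C=\lambda$.

PROOF: We work in the quarter disc $Q_N=Q\cap\{|z|<N\}$, with $N$ large. A trajectory will mean a curve along which a continuous branch of $\pm H$ moves in a fixed horizontal or vertical direction.

As $H$ is bounded in $Q_N$, trajectories have finite length in the metric $|dH|$. By Lemma 2, $H'$ has no zero in $Q$ other than $\alpha$. By the same lemma and the analyticity of $Y$ on $(iA,i\infty)$, $|H'|$ has a positive lower bound near each point of $\bar Q_N$ outside a countable set. The cluster set of a trajectory is connected, so it must be a single point. Thus a maximal trajectory has an endpoint, which is $\alpha$ or lies on $\partial Q_N$.

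By (16), $\arg(-H)$ increases strictly along the quarter circle, from about $0$ to about $\pi$. Since $U(N)=-\phi(N)>0$, the function $U$ has one zero $z_1$ on the quarter circle with small argument. It has a second zero, with argument near $\pi/2$, exactly when $U(iN)\ge0$. It has no others there.

*The case $\alpha\in Q$.* By Lemma 6 and (16), $U$ has at most one zero $z_2$ on $\partial Q_N$ besides $0$ and $z_1$. It lies on the imaginary axis if $x>0$, and on the quarter circle if $x=0$.

The function $H^2$ has a zero of order exactly three at $\alpha$. So three trajectories with $U=0$ leave $\alpha$. Along each of them $|H|$ increases, so they do not return to $\alpha$, and they do not meet in $Q_N$. They end at zeros of $U$ on $\partial Q_N$. No two have the same endpoint, since the subharmonic function $|U|$ would then vanish between them. Therefore $z_2$ exists, and the three endpoints are $0$, $z_1$, $z_2$.

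Let $\Gamma$ be the trajectory ending at $0$. This choice does not alter the values of $H$ on $\partial Q_N\setminus\{0\}$. The three trajectories divide $Q_N$ into domains $\Omega_1,\Omega_2,\Omega_3$. They rest on the counterclockwise boundary arcs from $0$ to $z_1$, from $z_1$ to $z_2$, and from $z_2$ to $0$. On these arcs $U$ has the signs $+,-,+$. By the maximum principle it has the same signs in the three domains. The arc $\Gamma$ lies between $\Omega_1$ and $\Omega_3$, so $U>0$ on both sides of it.

*The case $\alpha=ib$.* Here $w=\operatorname{Im}\int_\alpha^zrY\,d\eta$ is harmonic in $Q$, and $|w|=|U|$. On $\partial Q_N$ it is positive from $0$ to $z_1$ and negative from $z_1$ to $iN$. It is zero on $[ib,iN]$ and, by Lemma 6(b), negative on $(0,ib)$.

The zero of $H^2$ at $\alpha$ has odd order at least three, and one zero line of $U$ leaves $\alpha$ vertically upwards. So some zero line enters $Q$. Let $\Gamma$ be the one next to the segment $(0,ib)$. Then $w<0$ on the side of $\Gamma$ facing that segment, and $w>0$ on the other side. If $\Gamma$ ended at $z_1$ or on $(ib,iN]$, this other side would belong to a domain with $w\le0$ on its boundary, which is impossible. So $\Gamma$ ends at $0$. With the cut along $\Gamma$, we again have $U>0$ on both sides.

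*The measure.* In both cases $U$ is, near an interior point of $\Gamma$, the modulus of a harmonic function vanishing on $\Gamma$. Both of its normal derivatives equal $|RY|$. By Lemma 3, $-\phi-U$ is continuous on $\bar{\mathbb H}$, zero on $\mathbb R\cup\{\infty\}$, and harmonic off $\Gamma$. Its Laplacian is $-2\pi\lambda$. Hence it equals $V^\lambda$, and (4) holds. The mass of $\lambda$ is $|H(0)|/\pi$ and its potential is bounded, so its energy is finite.

*The contour.* If $\alpha\in Q$, continue $\Gamma$ through $\Omega_2$ to $Ne^{i\pi/4}$, and then along the diagonal to $\infty$. If $\alpha=ib$, continue it along $[ib,i\infty)$. Return from $\infty$ to $0_-$ through $Q'$, close enough to the negative axis that $U<0$. By (15) and $m(0)>0$, the arc $\Gamma$ is transversal to the real axis at $0$, and the returning arc can be chosen transversal as well.

We obtain a contour $C$ on which $U\le0$. Since $U=0$ on $\Gamma$, every admissible measure $\mu$ satisfies

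$$
E_\phi(\mu)-E_\phi(\lambda)=E(\mu-\lambda)-2\int U\,d\mu.\tag{20}
$$

Green's energy is positive definite, so $\lambda^C=\lambda$. ∎

**LEMMA 7.** The orthogonal trajectory through an interior point of $\Gamma$ is a crosscut of $Q_N$. It has one end on $\Sigma$ and the other on the positive axis.

PROOF: Orient $\Gamma$ from $0$ to $\alpha$. By the Cauchy–Riemann equations, the left boundary value of $H$ increases along $\Gamma$ to $H(\alpha)=0$. So it is negative, and the right boundary value is positive.

Follow the two halves of the orthogonal trajectory. On each, $U$ increases and $\operatorname{Re}H$ is constant. Thus neither meets $\{U=0\}$ again. We have $H\in Q'$ on the left half and $H\in Q$ on the right half, including the endpoints on $\partial Q_N$.

The right half ends on the boundary arc from $0$ to $z_1$. On the circular part of this arc $\operatorname{Re}H<0$, by (16). So it ends on the positive axis.

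The left half ends on the imaginary axis, or on the quarter circle at an argument near $\pi/2$. In the latter place $\operatorname{Re}H>0$. Lemma 6(c) excludes the points above $iA$. So it ends on $\Sigma$. ∎

## 6. MAXIMALITY AND UNIQUENESS

**THEOREM 3.** Let $\rho^0$ satisfy (1), and let $x\ge0$ and $t>0$.

(i) The S-curve $C$ of Theorem 2, which does not touch the spike, solves the max-min problem:

$$
E_\phi[C]=E_\phi(\lambda)=\max_{F\in\mathbb F}E_\phi[F].
$$

(ii) A continuum $F\in\mathbb F$ is a maximizer if and only if $\phi+V^\lambda\ge0$ on $F\setminus\{\infty\}$.

(iii) Every maximizer contains $\Gamma$ and has equilibrium measure $\lambda$. Thus the extremal measure is unique, it is given by (19), and its support is a single analytic arc with interior in the open first quadrant.

(iv) For $x>0$, the endpoint $\alpha$ is the only solution of (8) and (9) in $Q$.

PROOF: We use the Dirichlet form description of Green's energy (see [9]). A positive measure on $\mathbb H$ has finite energy if and only if it acts boundedly on $C_c^\infty(\mathbb H)$ in the Dirichlet norm. For a difference $\sigma$ of two such measures,

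$$
E(\sigma)=2\pi\sup\Big\{\Big(\int\varphi\,d\sigma\Big)^2:\ \varphi\in C_c^\infty(\mathbb H),\ \int|\nabla\varphi|^2\le1\Big\}.\tag{21}
$$

The union of the crosscuts of Lemma 7 is open. On it, take the holomorphic function equal to $H$ on the right halves and to $-H$ on the left halves. It maps this union conformally onto a region

$$
\{\theta+i\tau:\ 0<\theta<\Theta,\ -l_-(\theta)<\tau<l_+(\theta)\},\qquad0<l_\pm\le L:=\max_{\bar Q_N}|U| .
$$

Let $Z(\theta,\tau)$ be the inverse map, extended to the ends of each vertical segment. In these coordinates $\Gamma$ is $\{\tau=0\}$, $d\lambda=d\theta/\pi$, and $U=|\tau|$. The upper ends lie on the positive axis.

Let $F\in\mathbb F$. If $F$ contains a point $y>0$, large masses at $y$ show that $E_\phi[F]=-\infty$, because $\phi(y)<0$. So assume that it does not.

Each closed crosscut separates $0_+$ from $0_-$ in $\bar{\mathbb K}$, and therefore meets $F$. Let $h(\theta)\in[-l_-,l_+)$ be the number of least modulus with $Z(\theta,h(\theta))\in F$, taking the positive one in case of a tie. Since $F$ is closed, $h$ is Borel. Put

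$$
\omega(\theta)=1+\frac{h(\theta)}{4L}\in\Big[\frac34,\frac54\Big].
$$

Let $\mu$ be the image of $\omega\,d\theta/\pi$ under $\theta\mapsto Z(\theta,h(\theta))$. This is a finite positive measure carried by a bounded part of $F\cap\mathbb H$.

Let $\varphi\in C_c^\infty(\mathbb H)$. Since $\varphi\circ Z$ vanishes at $\tau=l_+$,

$$
\int\varphi\,d(\mu-\lambda)=\frac1\pi\iint j\;\partial_\tau(\varphi\circ Z)\,d\tau\,d\theta,\qquad j=\mathbf 1_{\{0<\tau<l_+\}}-\omega\,\mathbf 1_{\{h<\tau<l_+\}} .
$$

The Dirichlet integral is conformally invariant. So the Cauchy–Schwarz inequality and (21) show that $\mu\in M(F)$ and $E(\mu-\lambda)\le\frac2\pi\iint j^2$. By (20),

$$
E_\phi(\mu)-E_\phi(\lambda)\le\frac2\pi\int_0^\Theta\Big(\int j^2d\tau-\omega|h|\Big)d\theta .
$$

If $h\ge0$, the expression in parentheses is

$$
(\omega-1)^2(l_+-h)-(\omega-1)h\le\frac{h^2}{16L}-\frac{h^2}{4L}.
$$

If $h<0$, it is

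$$
(\omega-1)^2l_+-\omega(1-\omega)|h|\le\frac{h^2}{16L}-\frac{3h^2}{16L}.
$$

Consequently

$$
E_\phi[F]\le E_\phi(\lambda)-\frac1{4\pi L}\int_0^\Theta h(\theta)^2\,d\theta.\tag{22}
$$

This proves (i).

If $F$ is a maximizer, then $h=0$ almost everywhere. So $\Gamma\subset F$, and $\lambda$ minimizes $E_\phi$ on $M(F)$. Taking $\mu=\lambda+\epsilon\sigma$ in (20) gives $\int U\,d\sigma\le0$ for every $\sigma\in M(F)$ with compact support in $\mathbb H$. Each neighborhood of a point of $F\cap\mathbb H$ contains a nondegenerate subcontinuum of $F$, which carries a nonzero such $\sigma$. Since $U$ is continuous, and $U\le0$ on $(-\infty,0]$, we get $U\le0$ on $F\setminus\{\infty\}$.

Conversely, suppose $U\le0$ on $F\setminus\{\infty\}$. Then $F$ can meet the closed crosscuts only on $\Gamma$, so $\Gamma\subset F$. By (20), $\lambda$ is the only minimizer in $M(F)$. This proves (ii) and (iii).

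The construction applies to every branch in Theorem 1, and $\alpha$ is the free endpoint of the support of the extremal measure. This proves (iv). ∎

## 7. BOUNDED CONTOURS

By a bounded contour we mean a simple arc from $0_+$ to $0_-$ whose other points lie in $\mathbb K$. In the plane it is a Jordan curve through $0$ whose interior contains $\Sigma$.

**THEOREM 4.** Let $\rho^0$ satisfy (1), and let $x\ge0$. There is a $T(x)<\infty$ such that for $t>T(x)$ no bounded contour is an S-curve.

PROOF: Suppose that bounded S-curves $C$ exist for a sequence $t\to\infty$. In this proof $\lambda=\lambda^C$, $U=-\phi-V^\lambda$ and $W=DU$. All bounds are uniform in $t$.

We use the Frostman conditions (see [9], [10]). They hold here without exceptional points in $\mathbb H$, since a continuum is not thin at any of its points. Thus $U\le0$ on $C\cap\mathbb H$, with equality on the support of $\lambda$. By the continuity principle, $U$ is continuous in $\mathbb H$.

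*Step 1: $W^2$ is holomorphic in $\mathbb K$.* At an interior point of an arc of the support, $U$ continues harmonically from either side. By (4), the two continuations are opposite. So $W^2$ is holomorphic except at finitely many points. It is locally integrable, so these are at worst simple poles.

At a simple pole we would have $|U|=|\operatorname{Im}\sqrt\zeta|$ in a local conformal coordinate $\zeta$. Being subharmonic, $U$ would be positive off a single arc ending at the pole. But $C$ passes through that point and $U\le0$ on $C$. So there are no poles.

*Step 2: a bound on the mass.* Let $U_0=\max(U,0)$ inside $C$, and $U_0=0$ in the rest of the plane. This function is continuous; at the origin this follows from $U\le-\phi$. Let $\mu^0_+$ be the restriction of $\mu^0$ to $\{U>0\}$, and consider

$$
U_0(z)+\int\log|z-\eta|\,d\mu^0_+(\eta).
$$

This function is harmonic where $U_0>0$, and it satisfies the sub-mean inequality where $U_0=0$. So it is subharmonic in the plane. By its growth at infinity, its Riesz measure has total mass $\|\mu^0_+\|$.

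Exactly one side of each arc of the support lies inside $C$. By (4), the Riesz measure on these arcs is $\lambda/2$. Hence

$$
\|\lambda\|\le2\mu^0(\{U>0\})\le2\|\mu^0\|.\tag{23}
$$

Since $\int_0^AG(is,\eta)\,ds$ is bounded in $\eta$, we also have

$$
\int_0^AV^\lambda(is)\,ds\le c\,\|\lambda\|,\qquad\int_0^A|U(is)|\,ds=O(1).\tag{24}
$$

*Step 3: behavior at the spike.* By (6) and (23), the mean of $|W+4tz|$ over any disc of radius $\delta\le1$ in $\mathbb H$ is $O(1/\delta)$. The function $|W|$ is subharmonic in $\mathbb K$. It follows that $|W|=O(t+1/|u|)$ on compact subsets of $\mathbb H$, and that $W^2/t^2\to16z^2$ locally uniformly in $\mathbb K$.

Define a holomorphic function in $Q$ by

$$
\Psi(z)=\frac{W(z)^2+\big(W(-z^*)^2\big)^*}{4\pi m(z)} .
$$

The function $W$ extends analytically to $(0,iA)$ from either side. Its right and left values are $U_v+iU_u^\pm$, where $U_u^--U_u^+=2\pi m$. Hence $\operatorname{Im}\Psi=-U_v$ there. So there is a harmonic function $w_1$ in $Q$ with $(\partial_u-i\partial_v)w_1=\Psi$ and $w_1=U$ on $(0,iA)$.

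Let $w_2$ be the Poisson integral, in the right half-plane, of the function equal to $U$ on $(0,iA)$ and to zero elsewhere. Then $w_1-w_2$ vanishes on $(0,iA)$. By reflection,

$$
\Phi=t^{-2}(\partial_u-i\partial_v)(w_1-w_2)
$$

extends holomorphically to the strip $0<v<A$. On compact subsets of the strip, $|\Phi|=O(u^{-2})$, by (24) and the bound on $W$. So the subharmonic functions $|\Phi|^{1/4}$ are locally bounded in $L^1$, and the functions $\Phi$ form a normal family. Their limit is $8z^2/(\pi m(z))$ for $u>0$, and hence in the whole strip. Therefore

$$
\partial_u(w_1-w_2)(is)\to-\infty\quad\text{locally uniformly for }0<s<A.\tag{25}
$$

*Step 4: for fixed small $\epsilon>0$ and large $t$, $U(is)\le0$ on $[\epsilon,A-\epsilon]$.* On the imaginary axis $U_0\le B:=\sup V^{\mu^0}$. Fix a smooth $\chi\ge0$ on $\mathbb R$ which vanishes on $[\epsilon,A-\epsilon]$ and equals $B$ off $J=[\epsilon/2,A-\epsilon/2]$. Let $\hat\chi$ be the Poisson extension of $is\mapsto\chi(s)$ to both half-planes $\pm u>0$. Its gradient is bounded.

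If the claim fails, then $U_0(is)-\chi(s)$ has a positive maximum $d$, attained at some $s_1\in J$. The function $U_0$ is bounded and subharmonic in each half-plane, so $U_0\le d+\hat\chi$. Likewise $w_2\le d+\hat\chi$. Both inequalities are equalities at $is_1$, and $U_0=U$ near that point.

Hence, at $is_1$, the derivative $U_v$ is bounded, $U_u^+$ and $\partial_uw_2$ are bounded above, and $U_u^-$ is bounded below. Since $U_u^--U_u^+=2\pi m$, both values of $W$ are bounded. So $\partial_uw_1=\operatorname{Re}\Psi$ is bounded at $is_1$, and $\partial_u(w_1-w_2)$ is bounded below there. This contradicts (25).

*Step 5.* By Step 4 and (23), $\|\lambda\|\le4\epsilon\sup|m|$. By Step 4 and (24),

$$
\int_\epsilon^{A-\epsilon}\max(-\phi(is),0)\,ds\le\int_0^AV^\lambda(is)\,ds\le4c\,\epsilon\sup|m| .
$$

The function $-\phi(is)=V^{\mu^0}(is)-2xs$ does not depend on $t$. It is positive for small $s$, because

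$$
V^{\mu^0}(is)\ge2s\int_s^A\frac{m(i\sigma)}\sigma\,d\sigma\qquad\text{and}\qquad m(0)>0 .
$$

For small $\epsilon$ this is a contradiction. ∎

We now return to the function $U$ of Theorem 2.

**THEOREM 5.** There is a nondecreasing function $t_c:(0,\infty)\to(0,\infty)$ with the following property for each $x>0$. If $0<t<t_c(x)$, some bounded contour is a maximizing S-curve. If $t>t_c(x)$, every maximizer contains $\infty$.

PROOF: Let $u\le0$ and $v>0$. Then $\arg(a-z)<\arg r(z)<0$. Also $\arg(z+a)+\arg(a-z)\ge0$, because $\operatorname{Im}(a^2-z^2)\ge0$. So (17) gives

$$
\partial_xU=2\operatorname{Im}r<0,\qquad\partial_tU=2\operatorname{Im}[(z+a)r]>0.\tag{26}
$$

Call $t$ good if $\{U\le0\}$ contains a bounded continuum $X\subset\overline{Q'}$ joining $0$ to the ray $[iA,i\infty)$. Let $t_c(x)$ be the supremum of the good times. By (26), it is nondecreasing in $x$.

On a large quarter circle $|z|=N$ in $\overline{Q'}$, formula (5) gives

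$$
U\le-\phi\le\big(O(N^{-2})-2x+4tN\big)v .
$$

Together with $U\le0$ on $[-N,0]$, this shows that small times are good.

Suppose that a maximizer omits $\infty$. It lies in $\{U\le0\}$, by Theorem 3. The component of $0_-$ in its intersection with the closed left half of $\bar{\mathbb K}$ must reach $[iA,i\infty)$. So $t$ is good, and $t\le t_c(x)$.

Now let $t<t_c(x)$, and take $X$ from a larger good time. By (26), $U<0$ on $X\setminus\{0\}$. By (15), $U$ is $C^1$ in $\overline{Q'}$ near $0$, with $U_u>0$. So all points of $\{U<0\}\cap\overline{Q'}$ near $0$ are joined to the negative axis within this set. Hence one component of this relatively open set contains both the negative axis and a point $is$ with $s>A$. For large $N$ this point lies on $\partial\Omega_2$.

We can therefore follow $\Gamma$, pass through $\Omega_2$ to $is$, and return to $0_-$ through $Q'$, always with $U\le0$. By Theorem 3 this bounded contour is a maximizing S-curve. Finally, Theorem 4 gives $t_c(x)\le T(x)<\infty$. ∎

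## 8. CONCLUSION

Under conditions (1), the max-min problem over $\mathbb F$ is solved by the genus zero ansatz for all $x$ and all $t>0$, and Assumption (A) is not needed.

This bears on the application to the Schrödinger equation. The configurations with several arcs found beyond the first caustic in [3] and [5] are not maximizers over $\mathbb F$. Restricting the problem to bounded contours in $\mathbb K$ does not give an S-curve for all times either, by Theorem 4. We make no claim here about the semiclassical asymptotics themselves, or about the maximum over bounded continua when $t>t_c(x)$.

REMARK. For the data $A\operatorname{sech}x$ one has $\rho^0=i$. With $\xi=x+2at$, equations (8) and (9) become

$$
b^2=\frac{a^2}{\sinh^2\xi}+\frac{A^2}{\cosh^2\xi},\qquad tb^2=a\coth\xi .
$$

This is the self-focusing solution of Akhmanov, Sukhorukov and Khokhlov [11]. For $\alpha=ib$, Lemma 5 gives $t=\sqrt{b^2-A^2}/b^2\le1/(2A)$. So at $x=0$ and $t>1/(2A)$ we have $\alpha\in Q$. Then $U>0$ on the whole positive imaginary axis, by Lemma 6(b), and every maximizer contains $\infty$.

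## APPENDIX. PROOF OF LEMMA 5

(a) By (8) and (9), the condition $x\ge0$ means

$$
\int_0^\infty k\Big[2a(2-\gamma_+-\gamma_-)-b^2\Big(\frac1{r_+}-\frac1{r_-}\Big)\Big]dy\le2\int_0^Am\big[b^2q+2a(ps-aq)\big]ds .
$$

We have $1-\gamma_\pm\ge(1-\gamma_\pm^2)/2=b^2/(2r_\pm^2)$ and $r_-^2-r_+^2=4ay$. So the bracket on the left is at least

$$
\frac{2ab^2}{r_+r_-}\Big(1-\frac{2y}{r_++r_-}\Big)\ge0 .
$$

For $y\le1$ and large $|\alpha|$, this exceeds $ab^2|\alpha|^{-2}$. By (7), the bracket on the right is at most $3ab^2s/P^3$. This is $O(ab^2|\alpha|^{-3})$, since $P^2\ge|\alpha|^2-A^2$. Hence $|\alpha|$ is bounded.

Now let $\alpha$ tend to a real point $a_0\ge0$. Both integrands in (8) are nonnegative. If $a_0>0$, the first tends to a function which is not integrable at $y=a_0$. If $a_0=0$, the second tends to $m/s$, which is not integrable at $0$. By Fatou's lemma, $2x+4at\to\infty$.

(b) The bound $|p+iq|\le|s^2-b^2|^{-1/2}$ shows that $p$ and $q$ stay bounded in $L^{3/2}$ on bounded intervals. At infinity the integrands in (8), (9) and (13) are uniformly $O(y^{-2})$ or $O(s^{-2})$. So we may pass to the limit in these formulae. In the limit $r_+=r_-$ and $\gamma_+=\gamma_-$, while

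$$
p+iq=(b^2-s^2)^{-1/2}\ \ (s<b),\qquad p+iq=i(s^2-b^2)^{-1/2}\ \ (s>b).
$$

Now (8) and (13) give the stated values.

(c) For the same reasons we may pass to the limit in (10) and (12). Hölder's inequality in (10) gives $|Y|=O(u^{-2/3})$ for $u>0$. This holds uniformly in $\alpha$ and on compact subsets of $\mathbb H$.

Compute $\pm H(is)$ along the path which runs horizontally from $\alpha$ to $u=1$, then vertically to height $s$, and then horizontally to $is$. By dominated convergence, the integral tends to the corresponding integral for the endpoint $ib$. When $b>A$ the signs agree, because $R(is)=-r(is)$ converges. The bound on $Y$ also shows that the limiting primitive is continuous up to the positive imaginary axis. It vanishes at $ib$.

In the limit $q=0$ on $(0,A)$. So $Y$ is real on $(iA,i\infty)$, by (10). Since $R(is)$ is real for $s<b$ and imaginary for $s>b$, we find that $H(is)$ is imaginary for $A<s\le b$ and real for $s\ge b$.

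If $b=A$, then also $t=0$ and $p=0$ on $(A,\infty)$. By (12), $Y$ is imaginary on the right bank of the spike, where $R$ is real. So the limit of $H(is)$ is real for all $s>0$, and it vanishes at $s=A$. ∎
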